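# Production-independent limits on R-parity violating supersymmetry from four-lepton events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-lepton searches for R-parity violating supersymmetry are interpreted with efficiencies simulated for chosen spectra. Here the loss from all lepton momentum, invariant mass and effective mass requirements is bounded analytically, for any production process, neutralino momenta and spin state. The main step is a sharp inequality: for heavy sleptons, the joint density of the two lepton transverse momenta from a neutralino of mass $m$ never exceeds $32/(\pi m^4)$. With published 13 TeV ATLAS yields and a stated detector efficiency, cross sections above 0.08–0.20 fb are excluded for $m\ge1.6$ TeV in cascades without b jets, allowing isolation losses of up to one half. For the coupling $\lambda_{122}$, a top squark nearly degenerate with the neutralino is excluded up to 1.64 TeV.

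## 1 Introduction

Naturalness of the 125 GeV Higgs boson favours light top squarks (stops), but no sign of supersymmetry (SUSY) has appeared at the LHC. It therefore matters which exclusions hold beyond the spectra for which they were derived. If R-parity is violated (RPV) [1], the superpotential may contain

$$W=\tfrac12\lambda_{ijk}L_iL_j\bar E_k. \tag{1}$$

For non-zero $\lambda_{121}$ or $\lambda_{122}$, the lightest neutralino $\chi$ decays to two light charged leptons and a neutrino. Every pair of cascades ending in $\chi$ then gives four leptons.

The 8 TeV CMS searches reviewed by Cakir [2] excluded stops below 1020 GeV for $\lambda_{122}$ [3] and gluinos below about 1.4 TeV. CMS also set a limit on generic SUSY production [2,4]. It rests on two findings from simulated models: the kinematic efficiency depends mainly on the neutralino mass, and isolation removes up to about half of the events.

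ATLAS has since excluded gluinos, winos and sleptons up to 2.5, 1.6 and 1.2 TeV in three simplified models, with no stop or generic interpretation [5]. Dreiner et al. simulated many further benchmarks, including third-generation squarks [6]. All of these efficiencies refer to particular spectra.

Section 2 proves the first CMS finding for arbitrary production and derives a bound corresponding to the second for two-body squark decays. To my knowledge no such bounds have been given before. Section 3 converts them into limits. No simulation is used.

## 2 Efficiency of the search for RPV SUSY in the four-lepton final state

Events are assumed to contain two narrow, promptly decaying neutralinos of mass $m$, and no electrons or muons from other sources. The decays are treated at tree level, with massless leptons and with sleptons heavy enough to give a contact interaction. The neutralino momenta, their possibly entangled spin state, the jets and any other invisible particles are arbitrary. They are denoted collectively by $X$.

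The effective mass is $m_{\rm eff}=\sum_\ell p_T+E_T^{\rm miss}+H$, where $H$ is the scalar $p_T$ sum of jets above 40 GeV. Let $G$ be the probability that all four leptons have $|\eta|<2.47$ and lie at $\Delta R>0.4$ from every jet. Let $A$ be the probability that this holds together with the following conditions:

1. Every lepton has $p_T>30$ GeV.
2. No lepton pair has a mass below 4 GeV, in 8.4–10.4 GeV, or in 81.2–101.2 GeV.
3. Every lepton triplet has a mass above 101.2 GeV.
4. The effective mass exceeds a threshold $\Lambda$.

These conditions ignore charge and flavour. They imply the kinematic requirements of the Z-vetoed regions with four light leptons in Ref. [5], including the trigger thresholds and the removal of close pairs containing a lepton below 30 GeV.

**Theorem.** *For every $X$, one has $G-\delta\le A\le G$, where*

$$\delta=\left(\frac{396\ {\rm GeV}}{m}\right)^2+\left(\frac{287\ {\rm GeV}}{m}\right)^4+0.309\left(\frac{\max(\Lambda-H,0)}{m}\right)^8. \tag{2}$$

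With $H$ replaced by zero, $\delta$ does not depend on $X$, so the inequality also holds after averaging over any production process. For example, $\delta<0.082$ for $m=1.7$ TeV and $\Lambda=1250$ GeV.

The proof first removes the spin dependence and fixes the decay distribution. It then bounds the probability of failing each condition.

**Spin.** In the narrow-width approximation the rate is ${\rm Tr}[\rho\,(\mathcal D_1\otimes\mathcal D_2)]$, with production matrix $\rho$ and decay matrices $\mathcal D=d_0+\mathbf d\cdot\boldsymbol\sigma$. The neutralino is a Majorana particle and its decay amplitude has no absorptive part. By CPT, the charge-conjugate final state with the same momenta therefore has decay matrix $d_0-\mathbf d\cdot\boldsymbol\sigma$. This argument is known from heavy-neutrino decays [7].

The sum of the two matrices is proportional to the identity. For charge-blind conditions and fixed $X$, the two decays are thus independent, and each is uniformly oriented in its rest frame.

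**Decay distribution.** Let $P$ be the neutralino momentum and $p_1,p_2,p_3$ those of its decay products. Define

$$x_k=\frac{2P\cdot p_k}{m^2},\qquad z_k=1-x_k=\frac{(p_i+p_j)^2}{m^2},\qquad z_1+z_2+z_3=1.$$

The amplitude is $\sum_kc_kT_k$, with constants $c_k$ and spinor products $T_k=\langle\chi k\rangle\langle ij\rangle$, where $ijk$ is cyclic. The Schouten identity gives $\sum_kT_k=0$, and after the spin sum $|T_k|^2=m^4x_kz_k$.

These two relations give ${\rm Re}\,T_iT_j^*=-m^4z_iz_j$. The imaginary part is proportional to $\epsilon(P,p_1,p_2,p_3)=0$. The squared amplitude is therefore

$$m^4\sum_{i<j}|c_i-c_j|^2z_iz_j.$$

Operators with one lepton chirality reversed add non-interfering terms $x_kz_k$, which have the same form. Relative to normalized flat phase space, the decay density is

$$w=12(\alpha_1z_2z_3+\alpha_2z_3z_1+\alpha_3z_1z_2),\qquad \sum_k\alpha_k=1,\quad 0\le\alpha_k\le\tfrac23. \tag{3}$$

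The last bound follows from $|c_1-c_2|^2\le2|c_1-c_3|^2+2|c_3-c_2|^2$. Summing over flavours preserves this form.

By Eq. (3), the density $g(x)$ of each $x_k$ is a mixture of $12x^2(1-x)$ and $4x^3$. Hence

$$g\le4,\qquad\langle1/x\rangle\le2. \tag{4}$$

**Lepton threshold.** Let the neutralino have rapidity $y$ and transverse momentum $m\sinh\zeta$, directed along $\phi=0$. A massless daughter has rest-frame energy $p_TD$, where

$$D=\cosh\zeta\cosh(\eta-y)-\sinh\zeta\cos\phi. \tag{5}$$

Invariance of $d^3p/E$ gives $dN/(d^2p_T\,d\eta)=g(x)/(\pi m^2x)$.

At fixed $\mathbf p_T$ one has $x=C\cosh(\eta-y)-B$ with $C\ge|B|$. Setting $x_0=C-B\ge0$ gives

$$(dx/d\eta)^2=(x-x_0)(x+C+B)\ge x(x-x_0).$$

Counting both signs of $\eta-y$,

$$\frac{dN}{d^2p_T}\le\frac{2}{\pi m^2}\int_{x_0}^1\frac{g(x)\,dx}{x^{3/2}\sqrt{x-x_0}}.$$

For $g=12x^2(1-x)$, the inequality $\sqrt{x(1-x)}\le\frac12$ bounds the integral by $6\int\sqrt{(1-x)/(x-x_0)}\,dx\le3\pi$. For $g=4x^3$ the integral is at most 8.

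Thus $dN/d^2p_T\le6/m^2$. Summing over four leptons, condition 1 fails with probability at most $24\pi(30\ {\rm GeV})^2/m^2$.

**Invariant masses.** For two leptons from the same neutralino, the squared mass is $m^2z_\nu$. By Eq. (4) its density is at most $4/m^2$.

Now take leptons $a$ and $c$ from different neutralinos, with relative rapidity $\xi$. In the rest frame of the parent of $a$, lepton $c$ has energy $rx_cm/2$, where $r$ is uniform on $[e^{-\xi},e^\xi]$ and independent of $x_c$. Since $a$ is isotropic, $m_{ac}^2$ is uniform on $[0,m^2x_ax_cr]$. At fixed $x_a$ its density is therefore at most

$$\frac{\langle1/x_c\rangle}{m^2x_a}\,\frac{\xi}{\sinh\xi}\le\frac{2}{m^2x_a}. \tag{6}$$

Averaging over $x_a$ again gives at most $4/m^2$.

The windows in condition 2 have total width $3701.6\ {\rm GeV}^2$ in squared mass, and there are six pairs. Conditions 1 and 2 together therefore fail with probability at most

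$$24\,(900\pi+3701.6)\ {\rm GeV}^2/m^2<(396\ {\rm GeV}/m)^2.$$

Each of the four triplets consists of a pair $a,b$ from one neutralino and a lepton $c$ from the other. Since $x_a+x_b\ge1$, the harder of the pair, say $a$, has $x_a\ge\frac12$. A triplet mass below $\mu=101.2$ GeV requires both $m_{ab}<\mu$ and $m_{ac}<\mu$.

The first event has probability at most $4\mu^2/m^2$. By Eq. (6), so does the second at fixed $x_a,x_b$. Condition 3 thus fails with probability at most $64\mu^4/m^4<(287\ {\rm GeV}/m)^4$.

**Joint transverse momentum density.** The effective mass involves both leptons of a decay at once. Their joint density satisfies, for every neutralino momentum,

$$f(\mathbf p_{Ta},\mathbf p_{Tb})\le\frac{32}{\pi m^4}. \tag{7}$$

To prove this, boost along the beam until the neutralino energy equals its transverse mass $m_T$. Write $t_i=|\mathbf p_{Ti}|$ and let $y_i$ be the rapidities. The total phase space is $\int\prod_i(d^3p_i/E_i)\,\delta^4(P-\sum p_i)=\pi^2m^2$, so

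$$f=\frac1{\pi^2m^2}\int w\,d\omega,\qquad d\omega=d^3y\;\delta\Big(m_T-\sum t_i\cosh y_i\Big)\,\delta\Big(\sum t_i\sinh y_i\Big).$$

The measure is symmetric in the three particles and vanishes for $\sum t_i>m_T$. Integrating over $y_1$ and $y_2$ gives $dy_3/(t_1t_2|\sinh y_{12}|)$ for each sign of $y_{12}=y_1-y_2$.

Introduce

$$u=2t_1t_2(\cosh y_{12}-1),\qquad u'=2m_Tt_3(\cosh y_3-1).$$

Energy and momentum conservation fix their sum:

$$u+u'=U\equiv(m_T-t_3)^2-(t_1+t_2)^2.$$

On each of the four branches labelled by the signs of $y_{12}$ and $y_3$,

$$d\omega=\frac{2\,du}{\sqrt{u\,u'\,(u+4t_1t_2)(u'+4m_Tt_3)}},\qquad0<u<U. \tag{8}$$

The last two factors under the root are bounded below by Lorentz invariants:

$$m^2z_3=u+2t_1t_2-2\,\mathbf p_{T1}\cdot\mathbf p_{T2}\le u+4t_1t_2,$$

$$m^2x_3=u'+2m_Tt_3-2\,\mathbf P_T\cdot\mathbf p_{T3}\le u'+4m_Tt_3.$$

Since $\int_0^Udu/\sqrt{u(U-u)}=\pi$, all dependence on the momenta drops out. By symmetry,

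$$\int\sqrt{x_kz_k}\,d\omega\le\frac{8\pi}{m^2},\qquad k=1,2,3. \tag{9}$$

Equation (3) can be rewritten as $w=6\sum_k(1-2\alpha_k)x_kz_k$. The coefficients $1-2\alpha_k$ sum to one. At most one is negative, and it is no smaller than $-\frac13$, so the positive ones sum to at most $\frac43$.

Dropping any negative term and using $x_kz_k\le\frac12\sqrt{x_kz_k}$ gives $\int w\,d\omega\le32\pi/m^2$. This proves Eq. (7).

The constant cannot be lowered for general contact interactions. Take $c_2=(c_1+c_3)/2$, so that $\alpha_2=\frac23$. Approach the configuration in which particle 2 moves along $\mathbf P_T$ and particles 1 and 3 move against it, with $x_1=x_3=\frac12$. Then $U\to0$, $w\to2$ and $4t_1t_2\to m^2/2$. As $P_T\to\infty$, also $4m_Tt_3\to m^2/2$, and Eq. (8) gives $f\to32/(\pi m^4)$.

**Effective mass.** Let $\mathbf k_1,\dots,\mathbf k_4$ be the lepton transverse momenta. Momentum conservation gives $E_T^{\rm miss}=|\mathbf q-\sum\mathbf k_i|$, with $\mathbf q$ fixed by $X$. For $\Lambda>H$, condition 4 fails on the convex set

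$$K_{\mathbf q}=\Big\{\sum|\mathbf k_i|+\Big|\mathbf q-\sum\mathbf k_i\Big|\le\Lambda-H\Big\}\subset\mathbb R^8.$$

One has $K_{-\mathbf q}=-K_{\mathbf q}$ and $\frac12(K_{\mathbf q}+K_{-\mathbf q})\subset K_0$. The Brunn–Minkowski inequality then gives ${\rm vol}\,K_{\mathbf q}\le{\rm vol}\,K_0$, as in Anderson's argument [8].

By homogeneity, ${\rm vol}\,K_0=V(\Lambda-H)^8$. The two-dimensional Fourier transform of $e^{-|\mathbf k|}$ is $2\pi(1+b^2)^{-3/2}$, so

$$8!\,V=\int d^8k\;e^{-\sum|\mathbf k_i|-|\sum\mathbf k_i|}=\int\frac{d^2b}{(2\pi)^2}\,\frac{(2\pi)^5}{(1+b^2)^{15/2}}=\frac{(2\pi)^4}{13}.$$

Applying Eq. (7) to the two independent decays bounds the failure probability by

$$\Big(\frac{32}{\pi}\Big)^2\frac{(2\pi)^4}{13\cdot8!}\Big(\frac{\Lambda-H}{m}\Big)^8<0.309\Big(\frac{\Lambda-H}{m}\Big)^8.$$

Adding the failure probabilities of the four conditions proves the theorem. ∎

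**Geometry and isolation.** All remaining model dependence is in $G$, which can be bounded in two cases.

Consider a massless particle emitted isotropically from a parent with rapidity $y$ and transverse boost $\zeta$. Its density in $(\eta,\phi)$ is $F=1/(4\pi D^2)$, with $D$ given by Eq. (5). Integration gives

$${\rm Prob}(\eta>\eta_0)=\frac12\Big(1-\frac{h}{\sqrt{1+h^2}}\Big),\qquad h=\cosh\zeta\sinh(\eta_0-y).$$

For $y\le\eta_0$ this is at most $\frac12[1-\tanh(\eta_0-y)]\le e^{-2(\eta_0-y)}$, and for $y>\eta_0$ the exponential bound is trivial. For events without jets, summing over both beam directions and four leptons gives

$$G\ge1-8e^{-4.94}\langle\cosh2y\rangle\ge1-0.0573\,\langle\cosh2y\rangle. \tag{10}$$

Next consider two scalars of mass $M$ with equal $|\mathbf P_T|$, each decaying to a neutralino and a massless quark that defines a jet. For any $m<M$,

$$G\ge1-0.0573\,\langle\cosh2y\rangle-\tfrac43R^2\,\big\langle1+2P_T^2/M^2\big\rangle,\qquad R=0.4, \tag{11}$$

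where $y$, $P_T$ and $\zeta$ now refer to the scalars.

To see this, note that each lepton and quark is isotropic in the frame of its scalar, so the forward loss is bounded as before. With $\mathbf n$ the rest-frame direction, $D^{-2}=(\sinh\zeta+n_x\cosh\zeta)^2+n_y^2$. It follows that $\int F^2d\eta\,d\phi=\cosh2\zeta/(6\pi)$. By Cauchy–Schwarz, an independent lepton and quark lie within $R$ with probability at most $R^2\cosh2\zeta/6$.

For a lepton and quark from the same scalar, the joint density carries the extra factor $[\gamma_\chi(1+\beta_\chi\cos\theta)]^{-2}$. Here $\theta$ is their opening angle and $\beta_\chi$ the neutralino velocity, both in the scalar frame. This factor is at most one for $\theta\le\pi/2$.

Since $D\ge e^{-\zeta}$, overlap implies $1-\cos\theta\le(\cosh R-1)e^{2\zeta}$. This forces $\theta\le\pi/2$ when $e^{2\zeta}\le12.3$, and the eight lepton–quark pairs then contribute at most $\frac43R^2\cosh2\zeta$. For larger $\zeta$ that expression exceeds one, so it remains a valid bound. Finally, $\cosh2\zeta=1+2P_T^2/M^2$, which proves Eq. (11).

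## 3 Limits on top squarks and generic SUSY models using four-lepton events

The ATLAS yields for $\mathcal L=139\ {\rm fb}^{-1}$ at 13 TeV are as follows [5].

| Region | $\Lambda$ (GeV) | Observed | Background |
|---|---|---|---|
| b veto, loose | 600 | 11 | $11.5^{+2.9}_{-2.2}$ |
| b veto, tight | 1250 | 1 | $3.5^{+2.0}_{-2.2}$ |
| b required | 1300 | 3 | $1.19^{+0.30}_{-0.28}$ |

In the loose region, the 95% CL limit on the signal yield is $S_{95}=9.79$, as tabulated in Ref. [9]. For the tight region, the CL$_s$ method [10] is applied with the background lowered by one standard deviation, which weakens the limit. The condition $e^{-S}(2.3+S)/2.3\le0.05$ gives $S_{95}=4.01$, slightly above the 3.87 in Ref. [9]. For cascades with b jets, the last two regions can be added, and the same procedure gives $S_{95}=7.1$ with $\Lambda=1300$ GeV.

Let $\epsilon_0$ be the probability that an event counted in $A$ is recorded in the chosen region. For any production process covered by Section 2 with $G>\delta$, the theorem gives

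$$\sigma<\frac{S_{95}}{\mathcal L\,\epsilon_0\,(G-\delta)}. \tag{12}$$

Numerical values require two inputs, which are assumed here and not proved.

- **Detector efficiency.** The value $\epsilon_0=0.45$ is used for $\lambda_{122}$. Efficiencies of 0.94 per muon and 0.84 per electron, representative of ATLAS performance [11], give 0.70 for three muons and one electron. This leaves a factor 0.65 for the trigger, resolution, radiated jets and mistagged b jets.
- **Central production.** The moments are taken to satisfy $\langle\cosh2y\rangle\le2.5$ and, for Eq. (11), $\langle P_T^2\rangle\le M^2/2$. The first allows a Gaussian rapidity width of up to 0.67.

Equation (10) then gives $G\ge0.85$, and Eq. (11) gives $G\ge0.43$. Their ratio matches the 50% isolation band that CMS found by simulation. The resulting limits, for cascades without b jets and with $H$ set to zero, are given below.

| $m$ (GeV) | Region | $\delta$ | Limit for $G=0.85$ (fb) | Limit for $G=0.43$ (fb) |
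|---|---|---|---|---|
| 800 | loose | 0.293 | 0.29 | 1.2 |
| 1000 | loose | 0.169 | 0.23 | 0.60 |
| 1400 | tight | 0.207 | 0.100 | 0.29 |
| 1600 | tight | 0.106 | 0.087 | 0.20 |
| 1700 | tight | 0.082 | 0.084 | 0.19 |
| 2000 | tight | 0.047 | 0.080 | 0.17 |
| 2500 | tight | 0.027 | 0.078 | 0.16 |

Mass limits follow from the approximate NNLO+NNLL production cross sections [12].† The gluino pair cross section at 2.5 TeV is about 0.077 fb. For a gluino close in mass to the neutralino, Eq. (12) therefore reaches 2.5 TeV. This agrees with the reach that ATLAS obtained by simulation and supports the chosen $\epsilon_0$.

The stop pair cross sections at 1.6, 1.7, 1.8 and 1.9 TeV are 0.142, 0.080, 0.045 and 0.026 fb, with uncertainties of 20%, 22%, 24% and 27%. Consider a stop that decays promptly to the neutralino and particles too soft to be reconstructed, so that Eq. (10) applies.

Following Ref. [3], the cross section is lowered by one standard deviation. This gives 0.114 fb at 1.6 TeV and 0.062 fb at 1.7 TeV. Logarithmic interpolation against the table excludes

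$$0.8\ {\rm TeV}\le m_{\tilde t}\le1.64\ {\rm TeV}\qquad(95\%\ {\rm CL}). \tag{13}$$

The nominal cross section gives 1.69 TeV. A mass of 1.6 TeV remains excluded if either $\epsilon_0$ is lowered to 0.35 or $\langle\cosh2y\rangle$ is doubled.

For four degenerate third-generation squarks, the lowered cross section gives 1.88 TeV. The earlier limits are 1.02 TeV for one stop [3] and roughly 1.7 TeV† for degenerate third-generation squarks [6]. Those analyses also cover decays to on-shell top quarks, which Eq. (13) does not.

† The cross sections from Ref. [12] and the figure from Ref. [6] are quoted from memory. The theorem and the cross section limits do not depend on them.

## 4 Summary

The kinematic loss in a four-lepton RPV search has been bounded by an explicit function of the neutralino mass, for every production process and spin state. This replaces the model scan behind the generic CMS interpretation with a proof and extends that interpretation to 13 TeV. Under the stated detector and rapidity assumptions, a stop nearly degenerate with the neutralino is excluded up to 1.64 TeV.

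The bound requires heavy sleptons and is numerically useful for neutralino masses above about 700 GeV. It matches but does not exceed the ATLAS gluino limit. No new mass limit is claimed for decays to on-shell top quarks or for the couplings $\lambda_{233}$ and $\lambda'_{233}$.

## References

[1] R. Barbier et al., Phys. Rept. 420 (2005) 1.

[2] A. Cakir, for the CMS Collaboration, arXiv:1310.3598.

[3] CMS Collaboration, arXiv:1306.6643.

[4] CMS Collaboration, arXiv:1606.08076; see also the proceedings arXiv:1307.7609.

[5] ATLAS Collaboration, JHEP 07 (2021) 167, arXiv:2103.11684.

[6] H. K. Dreiner et al., arXiv:2306.07317.

[7] A. B. Balantekin, A. de Gouvêa and B. Kayser, arXiv:1808.10518; A. de Gouvêa, P. J. Fox, B. Kayser and K. J. Kelly, arXiv:2104.05719.

[8] T. W. Anderson, Proc. Amer. Math. Soc. 6 (1955) 170.

[9] J. Kawamura and S. Raby, arXiv:2104.04461, Table 1.

[10] A. L. Read, J. Phys. G 28 (2002) 2693.

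[11] ATLAS Collaboration, arXiv:2012.00578 and arXiv:1908.00005.

[12] W. Beenakker et al., arXiv:1607.07741, as tabulated by the LHC SUSY Cross Section Working Group.
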